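# Bright similaritons and their compression in the cubic-quintic nonlinear Schrödinger equation model with nonlinear gain of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study self-similar pulses of the cubic-quintic nonlinear Schrödinger equation with distributed anomalous dispersion, nonlinearity, gain and nonlinear gain. The logarithmically chirped pulses proposed earlier for this model are shown not to solve it. We prove that it nevertheless has single-humped, finite-energy similaritons with a monotone chirp, with no smallness assumption on the nonlinear gain. For a focusing quintic term they exist exactly when linear and nonlinear gain can balance. For a defocusing quintic term they exist up to an explicit threshold, which is sharp for such pulses when the nonlinear gain is at most a quarter of the Kerr coefficient. A fiber with constant linear gain is given in which they compress without limit at constant energy.

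## 1. Introduction

Since the prediction of fiber solitons [1], pulses that keep their shape up to a change of scale have become a basic tool of ultrafast optics. These similaritons are parabolic in amplifiers with normal dispersion [2], and have a sech profile in suitably tapered fibers with anomalous dispersion [3]. Chen and Yi [4] extended the second family to Kerr fibers with nonlinear gain. The profile is then the logarithmically chirped pulse of Hocking–Stewartson and Pereira–Stenflo [5].

Double-doped fibers add a quintic nonlinearity [6], and their similaritons are known in the absence of nonlinear gain [7]. Soloman Raju [8] introduced the model containing both effects, and proposed solutions that combine a logarithmic chirp with a fractional transform of elliptic functions. We shall see that those expressions do not satisfy the equation, so that the existence of its similaritons has to be decided by other means.

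The pulse profile obeys a stationary cubic-quintic Ginzburg–Landau equation with a complex cubic and a real quintic coefficient. The known results for such equations leave this case open:

- The explicit pulses [9–12] need a relation between the cubic and quintic coefficients. Here that relation forces the nonlinear gain to vanish.
- The classification of meromorphic waves [13] assumes a nonreal quintic coefficient.
- The other existence theorems known to us are perturbative [14, 15].
- The adiabatic theory of strongly chirped pulses [16] is an approximation.

In this paper we prove existence for nonlinear gain of any strength (Theorem 1), and show that the range of linear gain obtained cannot be enlarged in general (Theorem 2). We use the standard amplitude–phase system [9] and a shooting argument. The new ingredients are two estimates which keep the chirp monotone during the shooting.

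## 2. Similariton propagation in double-doped fibers

The model of [8] is

$$i\psi_z=\frac{\beta(z)}2\psi_{\tau\tau}-\gamma(z)|\psi|^2\psi+\delta(z)|\psi|^4\psi+ig(z)\psi+i\chi(z)|\psi|^2\psi .\tag{1}$$

We take $\beta<0$, $\gamma>0$ and $\chi\ne0$. The coefficient $\delta$ may have either sign, and double doping corresponds to $\delta>0$. With constants $b_0,c_0,\tau_c$, we use the scaling of [3, 4, 8]:

$$R=\int_0^z\beta\,dz',\qquad \Gamma=1-2c_0R>0,\qquad \tau_p=\tau_c-b_0R,\qquad T=\frac{\tau-\tau_p}{\Gamma},$$

$$\psi=\frac1\Gamma\sqrt{\frac{|\beta|}{2\gamma}}\;U(T)\,e^{i\Phi},\qquad \Phi=a(z)+b_0(\tau-\tau_p)+\frac{c_0}{\Gamma}(\tau-\tau_p)^2 .\tag{2}$$

One has $T_z=\beta\Phi_\tau/\Gamma$ and $\Phi_z=a'+\beta b_0^2/2+\beta\Phi_\tau^2/2$. The terms in $U'$ and $\Phi_\tau^2U$ therefore cancel, and Eq. (1) becomes

$$U''=\left[\omega-|U|^2+\epsilon|U|^4+i(\kappa|U|^2+G)\right]U .\tag{3}$$

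Here, with $\rho=\beta/\gamma$,

$$\kappa=\frac\chi\gamma,\qquad \epsilon=\frac{\delta|\beta|}{2\gamma^2\Gamma^2},\qquad G=\frac{2\Gamma^2}{|\beta|}\left(g-\frac{\rho'}{2\rho}-\frac{c_0\beta}{\Gamma}\right),\qquad \omega=\frac{2\Gamma^2}{|\beta|}\left(a'+\frac{\beta b_0^2}2\right).\tag{4}$$

If $|U|$ is not constant, it takes infinitely many values, so these four quantities must be independent of $z$. The first three are thus constants of the fiber. The fourth only fixes the phase $a(z)$, and is at our disposal.

Equation (3) amounts to two real equations, and the logarithmic ansatz cannot satisfy both. The following computation is the one behind the coefficient relations of [11, 12].

**Proposition.** *Let $\epsilon\neq0$ be real, and let $\lambda_0,\lambda_1$ be complex with $\operatorname{Im}\lambda_1\ne0$. The equation $U''=(\lambda_0+\lambda_1|U|^2+\epsilon|U|^4)U$ has no solution $U=Q^{1+im_0}$ with $m_0$ real and $Q>0$ nonconstant, on any interval.*

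*Proof.* Substitution gives

$$QQ''+im_0Q'^2=\frac{\lambda_0Q^2+\lambda_1Q^4+\epsilon Q^6}{1+im_0}.$$

If $m_0=0$, the imaginary part makes $Q$ constant. Otherwise it gives $Q'^2$ as a polynomial in $Q$ with leading term $-\epsilon Q^6/(1+m_0^2)$. On an interval where $Q'\ne0$, the leading term of $QQ''$ is then three times this. The real part requires it to be $+\epsilon Q^6/(1+m_0^2)$, so $\epsilon=0$. ∎

A different amplitude factor in (2), or the other sign of $\beta$, only changes the constants in the Proposition. It therefore applies at each fixed $z$ to the trigonometric, hyperbolic and cnoidal expressions of [8]. When $\delta\chi\ne0$, none of them with nonconstant profile solves Eq. (1).

We call a nonzero solution $U\in H^1(\mathbb R)$ of (3) a *pulse*. Integrating the identity $(\operatorname{Im}\bar UU')'=|U|^2(\kappa|U|^2+G)$ shows that a pulse can exist only if

$$I:=-\frac G\kappa=\frac{\int|U|^4\,dT}{\int|U|^2\,dT}>0 .\tag{5}$$

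The number $I$ is the intensity at which linear and nonlinear gain cancel.

## 3. Bright similariton solutions

A pulse will be called *simple* if it is even and nowhere zero, $|U|'<0$ for $T>0$, and $(\arg U)'$ is monotone.

**Theorem 1.** *Let $\kappa\ne0$ and $\epsilon$ be arbitrary real numbers, and suppose that*

$$I>0,\qquad \epsilon I<\tfrac34 .\tag{6}$$

*Then Eq. (3) has a simple pulse for some real $\omega$. Its chirp $(\arg U)'$ is strictly monotone, and its peak satisfies $I<|U(0)|^2\le 13I/6$. As $T\to-\infty$, $U'/U\to k_r+ik_i$, where $k_r>\sqrt I/2$ and $k_i^2<\frac72k_r^2$.*

For $\epsilon\le0$, Theorem 1 and (5) show that a pulse exists if and only if $G\kappa<0$.

### 3.1 Equations for amplitude and chirp

Complex conjugation reverses $\kappa$ and $G$, so we may assume $\kappa<0$. Write $\omega+iG=(k_r+ik_i)^2$ with $k_r,k_i>0$, so that $2k_rk_i=|\kappa|I$. Put

$$x=\frac{|U|^2}I,\qquad \frac{U'}U=k_ru+ik_iv,\qquad t=2k_rT+\text{const},$$

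$$\nu=\frac I{2k_r^2},\qquad m=\frac{k_i}{k_r}=|\kappa|\nu,\qquad \theta=\frac43\epsilon I .$$

Choosing $\omega$ is equivalent to choosing $\nu>0$, and the second condition in (6) reads $\theta<1$. With $w=1-v^2$ and $f(x)=\nu(2x-\frac32\theta x^2)$, Eq. (3) becomes

$$\dot x=xu,\qquad 2\dot u=1-f-m^2w-u^2,\qquad \dot v=1-x-uv .\tag{7}$$

We also allow $\nu=0$ in this system.

The equilibrium $(0,1,1)$ has eigenvalues $1$ and $-1\pm im$. By *the orbit* we mean the branch $x>0$ of its unstable manifold. Near $x=0$ it is a graph over $x$, analytic in $x$ and $\nu$. From now on primes on $u$, $v$ and related functions denote $d/dx$. Linearization gives

$$v'(0)=-\frac{2-\nu}{4+m^2},\qquad u'(0)-v'(0)=\frac{2-3\nu-m^2}{4+m^2}.\tag{8}$$

If the orbit reaches $u=v=0$, then $U'$ vanishes there, and even reflection produces a pulse.

While $u>0$, we can use $x$ as the independent variable. Write

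$$\langle\phi\rangle=\frac1x\int_0^x\phi\,dx',\qquad h=\frac{1-x}u,\qquad F=\langle f\rangle=\nu\left(x-\tfrac12\theta x^2\right).$$

Then (7) gives $(xv)'=h$ and $(xu^2)'=1-f-m^2w$, that is,

$$v=\langle h\rangle,\qquad u^2=1-F-m^2\langle w\rangle .\tag{9}$$

For $\theta=0$ and $m^2=2-3\nu$, the solution is $u^2=v^2=1-2x/3$. This is the pulse of [5].

An *arc* is an initial part $t<t_e\le\infty$ of the orbit on which $u>0$, $v>0$ and $\dot v\le0$. It is *complete* if $t_e$ is finite and $v(t_e)=0$. On an arc, $w\geq0$ and $\langle w\rangle$ are nondecreasing. Since $\dot v=u(h-v)$, we also have $h\le v\le1$.

**Lemma 1.** *Let $0\le\nu\le2$ and $\theta\le1$. On the part $x\le1$ of an arc, $u$ is nonincreasing, $1-x\le u\le1$, and $v\ge\frac12$. On the part $x\ge1$, with $\zeta=x-1$,*

$$u^2\le1+\zeta^2,\qquad xv\le1-\tfrac12u,\qquad xv\le1-\tfrac67\zeta .\tag{10}$$

*In particular $x\le13/6$, and a complete arc passes $x=1$ before it ends.*

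*Proof.* On $[0,1]$ the function $F$ is nondecreasing, so $u$ is nonincreasing by (9). The inequality $h\le1$ gives $u\ge1-x$, and $u\le1$ gives $v\ge1-x/2$.

Let $u_1$ be the value of $u$ at $x=1$. Then

$$v(1)\le\int_0^1\min\{1,(1-x)/u_1\}\,dx=1-\tfrac12u_1 .$$

For $x\ge1$ we have $F(x)-F(1)=\nu[(1-\theta)\zeta-\theta\zeta^2/2]\ge-\zeta^2$. Hence $u\le X:=(u_1^2+\zeta^2)^{1/2}$. Integrating $(xv)'=-\zeta/u\le-\zeta/X$ gives

$$xv\le1+\tfrac12u_1-X .$$

The bounds (10) now follow from $u_1\le X$, $u\le X$ and $X\ge\frac12u_1+\frac{\sqrt3}2\zeta$. ∎

### 3.2 The chirp cannot become large

**Lemma 2.** *If $0\le\nu\le2$, $\theta\le1$ and $m^2=7/2$, there is no complete arc.*

*Proof.* Suppose there is one. By (8), $u<v$ for small $x$, whereas $u\ge0=v$ at the end. At the first point where $u=v$ we have $\dot u\ge\dot v$. By (7), this reads

$$\tfrac92w\le2x-f .\tag{11}$$

We exclude each possible position of this point.

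*Case $x\le1$.* Since $u$ is nonincreasing, (9) gives $v\le(1-x/2)/u$. With $u=v$ this means $w\ge x/2$. As $f\ge0$ here, (11) fails.

*Case $1<x\le3/2$.* Now $2x-f\le\max\{2x,\,3x^2-2x\}$. By (10), $w$ is bounded below by each of the concave functions

$$w_1=1-\frac4{(2x+1)^2},\qquad w_2=1-\frac1{49}\left(\frac{13}x-6\right)^2 .$$

The inequality $\frac92w_1>2x$ holds at $x=1$ and at $x=4/3$, hence between them. Likewise $\frac92w_2>3x^2-2x$ holds at $x=4/3$ and at $x=3/2$, hence between them. Again (11) fails.

*Case $x>3/2$.* The bound $w\ge w_2$ holds on the whole part $x\ge1$ of the arc, and

$$w_2(\tfrac32)=\tfrac{377}{441}>0.85,\qquad \int_1^{3/2}w_2\,dx=\frac12-\frac{223/3-156\ln\frac32}{49}>0.27 .$$

Put $y=x-3/2$. Since $w$ is nondecreasing and $u^2\ge0$, Eq. (9) gives

$$xF\le x-\tfrac72(0.27+0.85y)=0.555-1.975y .$$

Because $F\ge\nu x(1-x/2)\ge0$ for $x\le2$, the arc never reaches $x=2$. Moreover

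$$-f\le\nu x\left(\tfrac32x-2\right)\le\frac{3x-4}{2-x}\,F .$$

Inequality (11), with $w>0.85$ and $x>3/2$, now implies

$$1.5\,(0.825-2y)(0.5-y)\le(0.5+3y)(0.555-1.975y).$$

This is $8.925y^2-3.415y+0.34125\le0$. It has no real solution, since $3.415^2<11.7$ and $4(8.925)(0.34125)>12.1$. ∎

### 3.3 The chirp stays strictly monotone

**Lemma 3.** *Let $0\le\nu<2$, $\theta\le1$ and $m^2\le7/2$. On a complete arc, $\dot v<0$ for $0<x<1$.*

*Proof.* Suppose that $\dot v=0$ at $x_0\in(0,1)$. Then $v-h\ge0$ has a double zero at $x_0$. Since $xv'=h-v$, both $v'$ and $h'$ vanish there. Put

$$v_0=v(x_0),\qquad \mu=m^2v_0^2\le\tfrac72,\qquad s=x\left[v_0^2u^2-(1-x)^2\right]=x(1-x)^2\left(\frac{v_0^2}{h^2}-1\right).$$

Then $s(0)=s(x_0)=s'(x_0)=0$. By (9),

$$s'=P+q,\qquad q=\mu(v^2-v_0^2),\qquad P=4x-3x^2-v_0^2f+\text{const}.$$

As $P(x_0)=0$, we can write

$$P=C(x-x_0)\left[2-3\lambda(x+x_0)\right],\qquad C=2-\nu v_0^2>0,\qquad C\lambda=1-\tfrac12\nu\theta v_0^2 .$$

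The assumption $\theta\le1$ gives $\lambda\ge\frac12$.

*To the right of $x_0$* we have $q\le0$. Hence

$$0\le s(1)\le\int_{x_0}^1P\,dx=C(1-x_0)^2\left[1-\lambda(1+2x_0)\right].$$

It follows that $x_0\le\frac12$ and $3\lambda x_0\le\frac34$.

*To the left of $x_0$* put $y=x/x_0$. Then

$$-P=P_0(1-y)(1-\eta y),\qquad P_0>0,\qquad \eta=\frac{3\lambda x_0}{2-3\lambda x_0}\le\frac35 .$$

From $s'(0)=v_0^2-1$ we find $P_0=(1+\mu)(1-v_0^2)$. Thus $v_0<1$, and $n=(v^2-v_0^2)/(1-v_0^2)$ lies in $[0,1]$.

Multiply $s'=P+q$ by $\Psi=y^2-\frac7{20}$ and integrate:

$$\int_0^{x_0}(-P)\Psi\,dx=\int_0^{x_0}q\Psi\,dx+\int_0^{x_0}s\Psi'\,dx .\tag{12}$$

To bound the last term, let $Y=x(v-v_0)$. This function is nonnegative, vanishes at $0$ and $x_0$, and satisfies $Y'=h-v_0$. The inequality $r^{-2}-1\ge2(1-r)$ for $r>0$ gives

$$s\ge-\frac2{v_0}\,x(1-x)^2\,Y' .$$

We integrate by parts, and use $2(v-v_0)/v_0\ge v^2-v_0^2$ and $x\le y/2$:

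$$\int_0^{x_0}s\Psi'\,dx\ge\frac2{v_0}\int_0^{x_0}Y\,\frac{4x(1-x)(1-2x)}{x_0^2}\,dx\ge(1-v_0^2)\int_0^{x_0}nB\,dx,$$

where $B=4y^2(1-y/2)(1-y)$.

We also have

$$\int_0^1(1-y)(1-\eta y)\Psi\,dy=\frac{\eta-11}{120}\le-\frac{13}{150}.$$

Dividing (12) by $x_0(1-v_0^2)$ and using $0\le n\le1$, we obtain

$$\tfrac{13}{150}(1+\mu)\le N(\mu):=\int_0^1\max\{0,\,-\mu\Psi-B\}\,dy .\tag{13}$$

The function $N$ is convex, and $N(0)=0$. At $\mu=7/2$,

$$-\mu\Psi-B=\tfrac{49}{40}-\tfrac{15}2y^2+6y^3-2y^4 .$$

This polynomial decreases on $[0,1]$. It is positive at $y=2/5$, equals $-0.025$ at $y=1/2$, and has integral $0.38125$ over $[0,1/2]$. Therefore $N(7/2)\le0.38125+0.0025<0.384$.

Since $\frac{13}{150}\cdot\frac92=0.39$, inequality (13) fails at both ends of $[0,7/2]$. By convexity it fails throughout. ∎

### 3.4 Construction of the pulse

*Proof of Theorem 1.* Fix $\kappa<0$ and $\theta<1$, and vary $\nu$ with $m=|\kappa|\nu$. Choose the origin of $t$ at a fixed small value of $x$. Let

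$$\bar\nu=\min\left\{2,\ \sqrt{7/2}\,/|\kappa|\right\}.$$

Let $\mathcal S$ be the set of $\nu\in[0,\bar\nu)$ for which the orbit reaches $v=0$ at a finite time $t_e$, with $u>0$ and $\dot v<0$ on $(-\infty,t_e]$.

For $\nu=0$ the orbit is $u=1$, $v=1-x/2$, so $0\in\mathcal S$. The set $\mathcal S$ is relatively open: near $x=0$ this follows from $v'(0)<0$, and on the remaining compact time interval from continuous dependence. Hence

$$\nu_*=\sup\{\nu:\ [0,\nu)\subset\mathcal S\}$$

satisfies $0<\nu_*\le\bar\nu$ and $\nu_*\notin\mathcal S$.

Take $\nu_j\uparrow\nu_*$ with $t_e(\nu_j)\to t_*\le\infty$. By Lemma 1, these arcs stay in a fixed compact set. The orbit for $\nu_*$ therefore exists and is bounded for $t<t_*$, with $u\ge0$, $v\ge0$ and $\dot v\le0$.

*The limit is an arc.* If $v$ vanished before $t_*$, it would vanish on an interval, and hence identically by analyticity. So $v>0$. For $x<1$, the inequality $uv\ge1-x$ gives $u>0$.

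Suppose that $u=0$ at a time $t<t_*$ with $x\ge1$. Then $\dot u=0$ and $0\le\ddot u=m^2v(1-x)$, so $x=1$. This point is an equilibrium of (7), which cannot be reached in finite time. So $u>0$ throughout.

*The arc is complete.* Suppose that $t_*=\infty$. The bounded monotone functions $x$ and $v$ converge, and all derivatives are uniformly continuous. Hence $\dot x\to0$ and $\dot v\to0$, which gives $u\to0$ and $x\to1$, and then $\dot u\to0$. In the limit, (7) and (9) give

$$1-f(1)-m^2w=0,\qquad 1-F(1)-m^2\langle w\rangle=0 .$$

Subtracting, we find $\nu_*(1-\theta)=-m^2(w-\langle w\rangle)\le0$, contrary to $\theta<1$. Thus $t_*$ is finite and $v(t_*)=0$.

*The limit satisfies $\nu_*<\bar\nu$.* Lemma 2 excludes $m^2=7/2$. If $\nu_*=2$, then (9) gives $u^2\le(1-x)^2-(1-\theta)x^2$, contrary to $u\ge1-x$.

*The arc ends at $u=v=0$.* Lemma 3 gives $\dot v<0$ for $x<1$. For $x\ge1$ we have $\dot v=1-x-uv<0$ as well, including at the end point, where $x>1$. If $u(t_*)$ were positive, $\nu_*$ would belong to $\mathcal S$. Hence $u(t_*)=0$.

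For $T\le0$ put $t=t_*+2k_rT$ and

$$U=\sqrt{Ix}\,\exp\left(ik_i\int_0^Tv\,dT'\right).$$

This solves (3) with $U'(0)=0$. Its even extension is a simple pulse with strictly monotone chirp. The stated bounds are $1<x(t_*)\le13/6$, $\nu_*<2$ and $m^2<7/2$. ∎

## 4. Nonlinear chirping

The frequency shift across the similariton (2) is

$$-\partial_\tau\arg\psi=-b_0-2c_0T-\frac{(\arg U)'(T)}\Gamma .$$

The last term is the nonlinear chirp. It is odd and strictly monotone in $T$, and saturates at the magnitude $|k_i|/\Gamma$. For nonlinear absorption ($\chi<0$) and a compressing pulse ($c_0<0$), it has the same sense as the linear chirp.

At the threshold $\theta=1$, the choice $\nu=2$ gives the orbit $u=1-x$, $v=1$. This is the exact front of [10, Appendix], on which the chirp is constant. For moderate nonlinear gain, the front marks the true limit of simple pulses.

**Theorem 2.** *If $0<|\kappa|\le\frac14$, Eq. (3) has a simple pulse for some $\omega$ if and only if (6) holds.*

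*Proof.* In view of (5) and Theorem 1, we need only exclude $I>0$, $\theta\ge1$.

A simple pulse tends to the hyperbolic equilibrium $U=U'=0$ as $T\to-\infty$, so $U'/U\to k_r+ik_i$. Its left half is therefore a complete arc of the orbit, ending at $u=v=0$. By (8), $v'(0)\le0$ requires $\nu\le2$. Hence $m^2\le\frac14$.

Put $d=1-v$, $\xi=u-1+x$ and $Z=\xi-d/2$. By analyticity, $d>0$ on the arc. System (7) gives

$$\dot d=\xi(1-d)-(1-x)d,\qquad 2\dot\xi=r-m^2d(2-d)+2(2x-1)\xi-\xi^2,$$

where

$$r=4x-3x^2-f=p_1\left(2x-\tfrac32x^2\right)+3p_2x^2,\qquad p_1=2-\nu\in[0,2],\qquad p_2=\tfrac12\nu(\theta-1)\ge0 .$$

By (9), $d=\langle\xi/u\rangle$. So if $\xi_nx^n$ is the leading Taylor term of $\xi$, that of $d$ is $\xi_nx^n/(n+1)$. Thus $\xi_n>0$, and $Z>0$ for small $x$.

At any zero of $Z$, the bound $m^2\le\frac14$ gives

$$2\dot Z=r-m^2d(2-d)+\left(x-\tfrac12\right)d+\tfrac14d^2\ \ge\ r+(x-1)d+\tfrac12d^2 .\tag{14}$$

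We show that the right side is positive.

For $x<1$, Eq. (9) gives $u^2-(1-x)^2\le p_1(x-x^2/2)+p_2x^2$. Using $1-h\le(h^{-2}-1)/2$, we obtain

$$d=\langle1-h\rangle\le\left\langle\frac{p_1(x-x^2/2)+p_2x^2}{2(1-x)^2}\right\rangle\le\frac{p_1x/4+p_2x^2/2}{1-x}\le\frac r{1-x}.$$

The right side of (14) is therefore at least $d^2/2$. The same is true for $1\le x\le4/3$, where $r\ge0$.

For $x>4/3$, a zero of $Z$ has $1\ge d=2(u+\zeta)\ge2\zeta$, and $r\ge x(4-3x)$. The right side of (14) is then at least

$$4\zeta^2-(1+\zeta)(3\zeta-1)=(1-\zeta)^2>0 .$$

Thus $Z$ has no first zero, and is positive up to and including the end point. There $Z=x-\frac32$, so $x>\frac32$. But $u=0$ at that point, and (9) gives

$$\tfrac14\ge m^2\langle w\rangle=1-F\ge1-\nu x\left(1-\tfrac12x\right)\ge\min\{1,(x-1)^2\}>\tfrac14 ,$$

a contradiction. ∎

## 5. Nonlinear compression

Given any profiles $\beta<0$ and $\gamma>0$, and constants obeying (6), the relations (4) determine $\delta$, $\chi$ and $g$. Equation (2) is then an exact finite-energy solution of Eq. (1) as long as $\Gamma>0$. Its width is proportional to $\Gamma$.

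Consider first the profiles $\beta=\beta_0e^{-\sigma z}$ and $\gamma=\gamma_0e^{\alpha z}$ used in [8], with $\sigma>0$ and $c_0=\sigma/2\beta_0$. Then $\Gamma=e^{-\sigma z}$, and (4) requires

$$g=-\tfrac12\alpha+\tfrac12G|\beta_0|e^{\sigma z}.$$

By (5), $G\ne0$. Pulse compression in this fiber therefore cannot take place at constant gain or loss.

An algebraic taper removes this difficulty. Take the same $c_0$ and

$$\beta=\frac{\beta_0}{(1+\sigma z)^2},\quad\gamma=\frac{\gamma_0}{1+\sigma z},\quad\delta=\frac{\delta_0}{(1+\sigma z)^2},\quad\chi=\frac{\chi_0}{1+\sigma z},\quad g=g_0 .$$

Then $\Gamma=(1+\sigma z)^{-1}$, and the quantities in (4) are constant, with

$$\kappa=\frac{\chi_0}{\gamma_0},\qquad G=\frac{2g_0}{|\beta_0|},\qquad \epsilon I=-\frac{\delta_0g_0}{\gamma_0\chi_0}.$$

Theorem 1 supplies a similariton whenever

$$g_0\chi_0<0,\qquad \delta_0|g_0|<\tfrac34\gamma_0|\chi_0| .\tag{15}$$

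By Theorem 2, conditions (15) are also necessary for a simple profile when $|\chi_0|\le\gamma_0/4$. The intensity of the similariton is

$$|\psi|^2=\left|\frac{g_0}{\chi_0}\right|(1+\sigma z)\,x(T),\qquad T=(1+\sigma z)(\tau-\tau_p).$$

Its energy is constant, its peak power grows linearly in $z$, and its width tends to zero.

No pedestal forms. On the arc, $\dot x=xu\ge x(1-x)$, and $2k_r>\sqrt I$. If $T_1>0$ is the point where $x=\frac12$, it follows that

$$x(T)\le\frac1{1+\exp\left[\sqrt I\,(|T|-T_1)\right]}\qquad\text{for }|T|\ge T_1,$$

whatever the strength of the nonlinear gain.

## 6. Conclusion

With anomalous dispersion, the cubic-quintic model with nonlinear gain has bright similaritons for every $\kappa\neq0$ throughout the range $I>0$, $\epsilon I<3/4$. They are single-humped and monotonically chirped, and their chirp is not logarithmic when $\epsilon\ne0$. The criterion is necessary and sufficient for all pulses when $\epsilon\le0$, and for simple pulses when $|\kappa|\le1/4$. In a tapered fiber with constant gain they can be compressed by any factor.

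We have not obtained the profiles in closed form, and we make no claim about their uniqueness or stability. Normal dispersion, and the region $\epsilon I\ge3/4$ with $|\kappa|>1/4$, are not settled here.
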